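\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}^{\mathrm{or}}_1}
\newcommand{\E}{\mathcal{B}^{\mathrm{coev}}_1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nun}{\mathrm{nu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\vphi}{\varphi}
\newcommand{\lrar}{\longrightarrow}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ext}{Ext}
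\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Cobordism Hypothesis\\ in Dimension $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cobordism hypothesis of Baez and Dolan~\cite{bd}, as formulated by Lurie~\cite{lur1}, says in dimension $1$ that the oriented cobordism $\infty$-category is freely generated by a dualizable object. We give a short proof. The field theory attached to an object is obtained from a left Kan extension by one base change, and a zigzag identity shows that it is symmetric monoidal. The argument keeps the geometric reduction of Harpaz~\cite{har1}, but needs no theory of quasi-unital $\infty$-categories or of modular $\infty$-operads.
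\end{abstract}

\tableofcontents

\section{Introduction}

Write $\B$ for the symmetric monoidal $\infty$-category of oriented $1$-dimensional cobordisms (see~\cite{lur1,cs}). Its objects are finite sets of oriented points. The space of maps from $X$ to $Y$ is the classifying space of the topological groupoid of oriented cobordisms from $X$ to $Y$ and their diffeomorphisms. Composition is gluing and the tensor product is disjoint union. Here and below diffeomorphisms preserve orientation and fix the boundary, so that $\Diff([0,1]) \simeq *$ and $\Diff(S^1) \simeq SO(2)$. The two oriented points $X_+, X_-$ are dual to each other by means of the segments
$$ \coev: \emptyset \lrar X_+ \otimes X_-, \qquad \ev: X_- \otimes X_+ \lrar \emptyset . $$

Throughout, $\D$ is a symmetric monoidal $\infty$-category in which every object has a dual, and $\widetilde{\D}$ is its maximal $\infty$-groupoid. After enlarging the universe we may assume that $\D$ is small. We will prove the following.

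\begin{thm}[Cobordism Hypothesis]\label{main}
Sending $Z$ to $Z(X_+)$ defines an equivalence of $\infty$-categories
$$ \Fun^{\otimes}(\B,\D) \stackrel{\simeq}{\lrar} \widetilde{\D} . $$
\end{thm}

\begin{rem}\label{groupoid}
The left hand side is an $\infty$-groupoid: if $T$ is a monoidal natural transformation, then the dual of $T_{X^\vee}$ is inverse to $T_X$. We may therefore replace it by the space $\Map^{\otimes}(\B,\D)$ of symmetric monoidal functors.
\end{rem}

Lurie~\cite{lur1} sketches a proof in all dimensions, and Harpaz~\cite{har1} carries out a version of this plan in dimension $1$. Harpaz first proves a universal property for the functor $\Map(\emptyset,-)$, restricted to a subcategory of $\B$. He then rebuilds a symmetric monoidal $\infty$-category without units from such a functor, and restores the units using his theory of quasi-unital $\infty$-categories~\cite{har2}. Later proofs obtain Theorem~\ref{main} from more general results. Ayala and Francis~\cite{af} deduce it from the tangle hypothesis, which they prove by induction on the ambient dimension using an h-principle. Barkan and Steinebrunner deduce it from a description of field theories as algebras over modular $\infty$-operads (see~\cite[Corollary 3.24]{ste}). Grady and Pavlov~\cite{gp} treat a geometric version in all dimensions.

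Like Lurie and Harpaz, we start by restricting to the cobordisms with only one kind of critical point. They keep the evaluation segments. We keep the coevaluation segments, since this is the variance suited to left Kan extension.

\begin{define}
We denote by $\iota: \E \hookrightarrow \B$ the symmetric monoidal subcategory with the same objects as $\B$, whose morphisms are the cobordisms in which every component meets the outgoing boundary.
\end{define}

This is an ordinary category. A morphism $X \lrar Y$ is an orientation-preserving injection, together with a partition of the complement of its image into pairs of oppositely oriented points. A symmetric monoidal functor $\vphi: \E \lrar \D$ determines a triple
\begin{equation}\label{triple}
a = \vphi(X_+), \qquad b = \vphi(X_-), \qquad \gamma = \vphi(\coev): 1 \lrar a \otimes b .
\end{equation}
Call $\vphi$ \textbf{non-degenerate} if $\gamma$ exhibits $b$ as a dual of $a$.

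\begin{lem}\label{first-step}
The map $\vphi \mapsto \vphi(X_+)$ is an equivalence from the space of non-degenerate symmetric monoidal functors $\E \lrar \D$ to $\widetilde{\D}$.
\end{lem}
\begin{proof}
We first show that $\Map^{\otimes}(\E,\D)$ is the space of all triples~\eqref{triple}, by a computation with nerves as in~\cite[\S 3.2]{bs}. Let $\Sym(\K) = \coprod_m (\K^m)_{h\Sigma_m}$ be the free symmetric monoidal $\infty$-category on $\K$. The claim is that
$$ \xymatrix{
\Sym(\{0,1\}) \ar[r]\ar[d] & \Sym([1]) \ar[d]^{\coev} \\
\Sym(\{X_+,X_-\}) \ar[r] & \E
} $$
is a pushout, where the left map sends $0$ to $\emptyset$ and $1$ to $X_+ \otimes X_-$.

The nerve $N_n = \Map([n],-)$ embeds $\infty$-categories fully faithfully in simplicial spaces~\cite{jt} and preserves products. It therefore embeds symmetric monoidal $\infty$-categories fully faithfully in simplicial $E_\infty$-spaces, and it suffices to show that each $N_n$ takes the square to a pushout of $E_\infty$-spaces. Since $[n]$ is weakly contractible, $N_n \Sym(\K) \simeq \Sym(N_n\K)$. The set $N_n[1]$ consists of the two constant maps and the maps $t_1,\dots,t_n$, where $t_k$ jumps at the $k$-th step. So the pushout in degree $n$ is $\Sym(\{X_+,X_-,t_1,\dots,t_n\})$. On the other hand, a chain $Y_0 \to \dots \to Y_n$ in $\E$ is uniquely a disjoint union of points which are present from the start and pairs which are created at some step $k$. These pieces have no nontrivial automorphisms, so $N_n\E$ is free on the same generators. This proves the claim.

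Now fix $a$. Under $\Map(1, a \otimes b) \simeq \Map(a^\vee,b)$, the maps $\gamma$ which exhibit a duality correspond to the equivalences. Hence the fiber over $a$ of the map in the lemma is $\widetilde{\D}_{a^\vee/}$, which is contractible.
\end{proof}

The restriction to $\E$ of a symmetric monoidal functor on $\B$ is non-degenerate. By Remark~\ref{groupoid} and Lemma~\ref{first-step}, Theorem~\ref{main} is thus reduced to the following statement about the fibers of restriction.

\begin{thm}[Cobordism Hypothesis, Extension Form]\label{extension}
For every non-degenerate $\vphi: \E \lrar \D$, the fiber $\Ext(\vphi)$ of
$$ \iota^*: \Map^{\otimes}(\B,\D) \lrar \Map^{\otimes}(\E,\D) $$
over $\vphi$ is contractible.
\end{thm}

The extension will be given by a formula. The left Kan extension $L = \iota_!\vphi$, formed in presheaves on $\D$, is lax symmetric monoidal, so $A = L(\emptyset)$ is a commutative algebra. In \S\ref{s-partition} we show that $A$ has an essentially unique non-degenerate augmentation $A \lrar 1$. In \S\ref{s-field} we show that such augmentations correspond to extensions of $\vphi$, by the rule
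$$ Z(X) = L(X) \otimes_A 1 . $$
All the coherence data of $Z$ come from universal constructions. What is left to check is that certain maps are invertible, and this can be done in the homotopy category.

The new step is \S\ref{s-field}, which replaces both the reconstruction in~\cite[\S 3]{har1} and the use of~\cite{har2}. The result of \S\ref{s-partition} is a form of~\cite[Theorem 2.6]{har1}, and the plan of its proof (discard the circles, then study non-unital algebras) is Harpaz's. We prove it from scratch, by one cofinality argument and one lemma on semigroups. Kan extension of field theories along \emph{full} inclusions is used in~\cite{bsz,bz}; there the Kan extension is already symmetric monoidal and there is no base change. The idea of working over a universal algebra and then specializing comes from Tannakian theory~\cite{del}.

We regard $\D$ as a full subcategory of $\V = \Fun(\D^{\op},\Sp)$, where $\Sp$ is the $\infty$-category of spaces. The symmetric monoidal structure of $\D$ extends to one on $\V$ which preserves colimits in each variable~\cite[Corollary 4.8.1.12]{lur2}. We will use the following general facts.
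\begin{enumerate}
\item[(A)]
For a small symmetric monoidal $\infty$-category $\K$, Day convolution on $\Fun(\K,\V)$ preserves colimits in each variable, and its commutative algebras are the lax symmetric monoidal functors. Left Kan extension $f_!$ along a symmetric monoidal functor $f$ is symmetric monoidal, so that the adjunction $f_! \dashv f^*$ lifts to lax symmetric monoidal functors (\cite{gla}, \cite[\S\S 2.2.6, 3.1.3]{lur2}, \cite[\S 3]{lnp}).
\item[(B)]
Pushouts of commutative algebras in $\Fun(\K,\V)$ are relative tensor products, computed by the bar construction~\cite[\S\S 3.2.4, 4.4.2]{lur2}.
\item[(C)]
If $f: \K \lrar \K'$ is a functor such that $\K \times_{\K'} \K'_{y/}$ is weakly contractible for all $y$, then $f$ is cofinal, i.e., restriction along $f$ does not change colimits~\cite[Theorem 4.1.3.1]{lur3}.
\end{enumerate}

\section{The Cobordism Hypothesis for Partition Functions}\label{s-partition}

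From now on we fix a non-degenerate $\vphi$, with $a,b,\gamma$ as in~\eqref{triple}. A \textbf{pairing} is a map $\beta: b \otimes a \lrar 1$. It determines two endomorphisms
$$ \beta_+ = (\id_a \otimes \beta)(\gamma \otimes \id_a): a \lrar a, \qquad
\beta_- = (\beta \otimes \id_b)(\id_b \otimes \gamma): b \lrar b . $$
Since $\gamma$ exhibits a duality, $\beta \mapsto \beta_+$ is an equivalence $\Map(b \otimes a,1) \simeq \Map(a,a)$, and $\beta_-$ is the dual of $\beta_+$. Call $\beta$ \textbf{non-degenerate} if $\beta_+$, and hence $\beta_-$, is invertible.

Consider the $\infty$-category
$$ \M = \E \times_{\B} (\B)_{/\emptyset} $$
with its projection $\partial: \M \lrar \E$. Disjoint union makes $\M$ and $\partial$ symmetric monoidal. An object of $\M$ is a compact oriented $1$-manifold $M$, read as a cobordism $\partial M \lrar \emptyset$. The formula for mapping spaces in a slice gives
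\begin{equation}\label{maps}
\Map_{\M}(M,N) \simeq \coprod_{u: \partial M \to \partial N} \Diff(N \circ u, M),
\end{equation}
where $u$ runs over morphisms of $\E$, and composition is given by gluing. So a morphism $M \lrar N$ presents $N$ as the result of cutting finitely many arcs out of $M$. These arcs are the images of the coevaluation segments of $u$, and we call them the \textbf{gaps}.

\begin{define}
A \textbf{partition function} for $\vphi$ is a symmetric monoidal natural transformation $z$ from $\vphi\partial: \M \lrar \D$ to the constant functor $1$. It is \textbf{non-degenerate} if its component $z_{\ev}: b \otimes a \lrar 1$ at the segment $\ev$ is a non-degenerate pairing. We denote the space of non-degenerate partition functions by $\Part(\vphi)$.
\end{define}

By (A), applied to $\M \lrar *$, the object
\begin{equation}\label{algebra}
A = \colim_{\M} \vphi\partial \in \V
\end{equation}
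is a commutative algebra, and the space of all partition functions is the space $\Map_{\CAlg(\V)}(A,1)$ of its augmentations.

\begin{thm}[Cobordism Hypothesis for Partition Functions]\label{partition}
The space $\Part(\vphi)$ is contractible.
\end{thm}

\begin{rem}
When $\D$ is an ordinary category, the proof below identifies partition functions with idempotent endomorphisms of $a$. The theorem then says that the only invertible idempotent is the identity.
\end{rem}

We first discard the circles. Let $\I \subseteq \M$ be the full symmetric monoidal subcategory of disjoint unions of segments, the empty union included. For $M,N \in \I$ each summand of~\eqref{maps} is empty or contractible, and a morphism $M \lrar N$ amounts to a surjection $\pi_0 N \lrar \pi_0 M$ with a linear order on each fiber. In particular $\I$ is an ordinary category.

\begin{lem}\label{circles}
The inclusion $\I \subseteq \M$ is cofinal.
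\end{lem}
\begin{proof}
By (C) we must show that $\I_{M/} = \I \times_{\M} \M_{M/}$ is weakly contractible for each $M$. By~\eqref{maps}, a morphism $M_1 \sqcup M_2 \lrar N$ is a decomposition $N = N_1 \sqcup N_2$ together with morphisms $M_j \lrar N_j$. Hence $\I_{M_1 \sqcup M_2/} \simeq \I_{M_1/} \times \I_{M_2/}$. If $M \in \I$ then $\I_{M/}$ has an initial object. This leaves the case $M = S^1 = \RR/\ZZ$.

Let $\PP$ be the category of linearly ordered sets $S$ with an automorphism $\sigma$ such that $(S,\sigma) \cong (\ZZ, k \mapsto k+n)$ for some $n \geq 1$. Its morphisms are the strictly increasing maps which commute with $\sigma$. We claim that $\I_{S^1/} \simeq \PP$.

An object of $\I_{S^1/}$ is a triple $(N,u,f)$ with $f: N \circ u \cong S^1$. It has at least one gap, and the lifts of its gaps to $\RR$ form an object $S$ of $\PP$, with $\sigma$ the translation by $1$. Every object of $\PP$ arises in this way up to isomorphism. A morphism $(N,u,f) \lrar (N',u',f')$ consists of
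\begin{enumerate}
\item a morphism $v: N \lrar N'$ of $\I$ with $\partial v \circ u = u'$, which identifies $N' \circ u'$ with $N \circ u$;
\item a path from $f$ to $f'$ in $\Diff(N' \circ u',S^1) \simeq SO(2)$.
\end{enumerate}
To give $v$ is to give an injection from the gaps of the first triple to those of the second which preserves the cyclic order. For each $v$ the space of paths is equivalent to a discrete $\ZZ$-torsor. Lifting a path to an isotopy of $\RR$ produces a morphism $S \lrar S'$ of $\PP$ which covers the injection, compatibly with composition. The morphisms of $\PP$ covering a given injection also form a $\ZZ$-torsor, and adding a full rotation to the path composes the lift with $\sigma$. So lifting is an equivalence on mapping spaces, which proves the claim.

It remains to contract $\PP$. (The argument is a variation on the comparison of the simplex category with the paracyclic category in~\cite[Appendix B]{ns}.) All products below are ordered lexicographically, with $\sigma$ acting on the first factor. For $S \in \PP$ put $2S = S \times \{0,1\}$. A \textbf{window} in $2S$ is a nonempty finite subset $W$ with $\max W < \sigma(\min W)$. Morphisms of $\PP$ carry windows to windows. Let $\Q$ be the category of pairs $(S,W)$, where a morphism $(S,W) \lrar (S',W')$ is a morphism $S \lrar S'$ carrying $W$ into $W'$.

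The projection $\pi: \Q \lrar \PP$ is a coCartesian fibration. Its fiber over $(\ZZ,+n)$ is the poset of faces of the simplicial complex with maximal simplices $\{k,\dots,k+2n-1\}$, $k \in \ZZ$. In a finite run of consecutive maximal simplices each one meets the union of the earlier ones in a single face, which is nonempty because $2n \geq 2$. So the complex is contractible, and $\pi$ is a weak homotopy equivalence by Quillen's Theorem A. But the natural transformations
$$ S \lrar 2S \longleftarrow \ZZ \times W \lrar \ZZ \times (W \sqcup \{\infty\}) \longleftarrow \ZZ \times \{\infty\} $$
connect $\pi$ to a constant functor. Here the first map is $s \mapsto (s,0)$, the second is $(k,w) \mapsto \sigma^k w$, which is strictly increasing because $W$ is a window, and the other two are inclusions. Hence $\PP$ is weakly contractible.
\end{proof}

Next we need a homotopical version of the fact that a group has exactly one idempotent. By a \textbf{semigroup} we mean a non-unital associative algebra in $\Sp$. We write $\Map_{\nun}$ for spaces of maps of non-unital algebras.

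\begin{lem}\label{idempotent}
Let $G$ be a nonempty semigroup in which left and right multiplication by each element are equivalences $G \lrar G$. Then $\Map_{\nun}(*,G)$ is contractible.
\end{lem}
\begin{proof}
The forgetful functor from monoids to semigroups has the left adjoint $G \mapsto G^1 = G \sqcup \{1\}$, see~\cite[\S 5.4.4]{lur2}. Let $\K$ be the $\infty$-category with one object $o$ and endomorphism monoid $G^1$, and let $BG^1$ be its classifying space. We claim that the map of semigroups
$$ G \subseteq G^1 \lrar \Omega BG^1 $$
is an equivalence. It is the value at $o$ of the composite
$$ h' \subseteq h = \Map_{\K}(o,-) \lrar h'' = \Map_{BG^1}(o,-) $$
of maps of functors $\K \lrar \Sp$, where $h'$ is the subfunctor with value $G$. Both $h'$ and $h''$ invert all morphisms, so they correspond to spaces over $BG^1$, whose total spaces are their colimits. It therefore suffices to show that both colimits are contractible. For $h''$ the total space is a based path space. For $h'$, choose $g \in G$. Right multiplication by $g$ is a map $h \lrar h'$ whose restriction to $h'$ is an equivalence. So $\colim h'$ is a retract of $\colim h \simeq *$, and the claim follows.

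Applied to the semigroup $*$, the claim shows that the connected space $B(*^1)$ is contractible. Applied to $G$, it gives
$$ \Map_{\nun}(*,G) \simeq \Map_{\mathrm{Mon}}(*^1,\Omega BG^1) \simeq \Map_*(B(*^1),BG^1) \simeq * , $$
where the last two mapping spaces are those of monoids and of pointed spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partition}]
By Lemma~\ref{circles} the map of commutative algebras $\colim_{\I}\vphi\partial \lrar A$ is an equivalence. So by (A), restriction identifies partition functions with symmetric monoidal transformations $\vphi\partial|_{\I} \lrar 1$.

The category $\I^{\op}$ of finite sets and surjections with ordered fibers is the monoidal envelope of the non-unital associative operad. Thus symmetric monoidal functors out of $\I^{\op}$ are the same as non-unital algebras~\cite[Proposition 2.2.4.9]{lur2}. In this way $\vphi\partial$ makes $C = b \otimes a$ a non-unital algebra in $\D^{\op}$, and a partition function is a map of non-unital algebras $1 \lrar C$ in $\D^{\op}$. Embed $\D^{\op}$ in $\Fun(\D,\Sp)$. Evaluation at $1$ is right adjoint to the symmetric monoidal functor $\Sp \lrar \Fun(\D,\Sp)$, so the space of partition functions is
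$$ \Map_{\nun}(1,C) \simeq \Map_{\nun}(*,H), \qquad H = \Map_{\D}(b \otimes a,1). $$
The point of $H$ underlying a partition function $z$ is $z_{\ev}$.

The product of $H$ comes from cutting a segment in two:
$$ \beta \cdot \beta' = (\beta \otimes \beta')(\id_b \otimes \gamma \otimes \id_a). $$
By the interchange law $(\beta \cdot \beta')_+ \simeq \beta_+ \circ \beta'_+$, naturally in $\beta$ and $\beta'$. Since $\beta \mapsto \beta_+$ is an equivalence of spaces $H \simeq \Map(a,a)$, the non-degenerate pairings form a nonempty union of components $G \subseteq H$ which is closed under the product, and in which all left and right multiplications are equivalences. Hence $\Part(\vphi) \simeq \Map_{\nun}(*,G)$, and Lemma~\ref{idempotent} applies.
\end{proof}

\section{From Partition Functions to Field Theories}\label{s-field}

Our remaining task is to identify $\Ext(\vphi)$ with $\Part(\vphi)$. We do this inside a larger $\infty$-category, in which universal constructions are available.

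\begin{define}
A \textbf{lax extension} of $\vphi$ is a lax symmetric monoidal functor $Z: \B \lrar \V$ together with a symmetric monoidal transformation $\theta: \vphi \lrar Z\iota$. It is \textbf{normalized} if the unit $1 \lrar Z(\emptyset)$ is an equivalence. In that case its \textbf{pairing} is the composite
$$ b \otimes a \stackrel{\theta}{\lrar} Z(X_- \otimes X_+) \xrightarrow{Z(\ev)} Z(\emptyset) \simeq 1 . $$
\end{define}

Every object of $\B$ lies in $\E$. So if $\theta$ is an equivalence then $Z$ takes values in $\D$ and its lax structure maps are invertible. For the same reason, any map between two lax extensions of this kind is an equivalence. Therefore $\Ext(\vphi)$ is the full subcategory of those lax extensions for which $\theta$ is an equivalence. The next lemma recognizes them.

\begin{lem}\label{zigzag}
Let $(Z,\theta)$ be a lax extension. Then $\theta$ is an equivalence if and only if $(Z,\theta)$ is normalized and its pairing $\beta$ is non-degenerate.
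\end{lem}
\begin{proof}
If $\theta$ is an equivalence then $Z$ is symmetric monoidal, and $\beta_+$ is the identity by a zigzag identity in $\B$.

For the converse we work in homotopy categories, and omit the sign $\otimes$ between objects of $\B$. Let
$$ m_{X,Y}: \vphi(X) \otimes Z(Y) \xrightarrow{\theta_X \otimes \id} Z(X) \otimes Z(Y) \lrar Z(XY). $$
These maps are natural in $X \in \E$ and in $Y \in \B$, and they satisfy
$$ m_{\emptyset,Y} = \id, \qquad m_{XX',Y} = m_{X,X'Y} \circ (\id \otimes m_{X',Y}). $$
Since $Z$ is normalized, $m_{X,\emptyset}$ is identified with $\theta_X$. By induction on the number of points of $X$, it is then enough to show that $m_{X_+,Y}$ and $m_{X_-,Y}$ are invertible for all $Y$.

Put $m = m_{X_+,Y}: a \otimes Z(Y) \lrar Z(X_+Y)$, and let $r$ be the composite
\begin{align*}
Z(X_+Y) &\xrightarrow{\gamma \otimes \id} a \otimes b \otimes Z(X_+Y)
\xrightarrow{\id \otimes m_{X_-,X_+Y}} a \otimes Z(X_-X_+Y) \\
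&\xrightarrow{\id \otimes Z(\ev \otimes \id_Y)} a \otimes Z(Y).
\end{align*}
Using naturality with respect to $\ev$ in the second variable, and then with respect to $\coev$ in the first, we get
\begin{align*}
m \circ r &= Z(\id_{X_+} \otimes \ev \otimes \id_Y) \circ m_{X_+X_-,X_+Y} \circ (\vphi(\coev) \otimes \id) \\
&= Z(\id_{X_+} \otimes \ev \otimes \id_Y) \circ Z(\coev \otimes \id_{X_+Y}) = \id ,
\end{align*}
where the last equality is a zigzag identity in $\B$. For the other composite, naturality and unitality of the lax structure of $Z$ give
$$ Z(\ev \otimes \id_Y) \circ m_{X_-X_+,Y} = \beta \otimes \id_{Z(Y)}, $$
and so
$$ r \circ m = (\id_a \otimes \beta \otimes \id_{Z(Y)}) \circ (\gamma \otimes \id_a \otimes \id_{Z(Y)}) = \beta_+ \otimes \id_{Z(Y)} . $$
This is invertible by assumption. Thus $m$ has a right inverse and a left inverse. Exchanging the roles of $X_+$ and $X_-$ gives the same conclusion for $m_{X_-,Y}$, with $\beta_-$ in place of $\beta_+$.
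\end{proof}

By (A) there is an initial lax extension $L = \iota_!\vphi$, and the $\infty$-category of lax extensions is $\CAlg(\Fun(\B,\V))_{L/}$. The tautological transformation $\iota\partial \lrar \emptyset$ of functors $\M \lrar \B$ is symmetric monoidal. It yields a symmetric monoidal transformation
$$ \vphi\partial \lrar L\iota\partial \lrar L(\emptyset), $$
and hence a map of commutative algebras $A \lrar L(\emptyset)$, where $A$ is the colimit~\eqref{algebra}. This map is an equivalence by the pointwise formula for left Kan extensions. Evaluation at $\emptyset$ is therefore a functor
$$ \Gamma: \CAlg(\Fun(\B,\V))_{L/} \lrar \CAlg(\V)_{A/} . $$

Since $1$ is the initial commutative algebra, the space of augmentations of $A$ is the full subcategory of $\CAlg(\V)_{A/}$ on the algebras whose unit is an equivalence. In particular $\Part(\vphi)$ is a full subcategory of $\CAlg(\V)_{A/}$. If $(Z,\theta)$ is normalized, then the component at $\ev$ of the partition function $\Gamma(Z,\theta)$ is by construction the pairing of $(Z,\theta)$. So Lemma~\ref{zigzag} says exactly that
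\begin{equation}\label{preimage}
\Ext(\vphi) = \Gamma^{-1}(\Part(\vphi)).
\end{equation}

\begin{lem}\label{base-change}
The functor $\Gamma$ has a left adjoint $F$, and the unit $R \lrar \Gamma F(R)$ is an equivalence for every $R$.
\end{lem}
\begin{proof}
Let $e: * \lrar \B$ be the inclusion of the unit object, so that $e^*$ is evaluation at $\emptyset$. By (A) the adjunction $e_! \dashv e^*$ lifts to commutative algebras. Hence $\Gamma$ has a left adjoint, given by pushout along the counit $e_!A \lrar L$:
$$ F(R) = L \otimes_{e_!A} e_!R . $$
For $U \in \Fun(\B,\V)$ and $v \in \V$, the Day convolution $U \otimes e_!v$ is the left Kan extension of $U(-) \otimes v$ along $X \mapsto X \otimes \emptyset$, which is the identity functor. So the canonical map $U(X) \otimes v \lrar (U \otimes e_!v)(X)$ is an equivalence. Colimits of functors are computed pointwise, so the bar construction of (B) gives
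$$ F(R)(X) \simeq L(X) \otimes_A R . $$
For $X = \emptyset$ this identifies the unit of the adjunction with the equivalence $R \lrar A \otimes_A R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
By~\eqref{preimage}, $\Gamma$ carries $\Ext(\vphi)$ into $\Part(\vphi)$. By~\eqref{preimage} and Lemma~\ref{base-change}, $F$ carries $\Part(\vphi)$ into $\Ext(\vphi)$. So $F \dashv \Gamma$ restricts to an adjunction between these two full subcategories. Both are $\infty$-groupoids, hence the adjunction is an equivalence
$$ \Ext(\vphi) \simeq \Part(\vphi). $$
The right hand side is contractible by Theorem~\ref{partition}. This proves Theorem~\ref{extension}, and with it Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{BaDo}

\bibitem[AyFr]{af}
Ayala, D., Francis, J., The tangle hypothesis: dimension 1, arXiv:2410.23965.

\bibitem[BaDo]{bd}
Baez, J., Dolan, J., Higher-dimensional algebra and topological quantum field theory, J. Math. Phys. 36, 1995, 6073--6105.

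\bibitem[BaSt]{bs}
Barkan, S., Steinebrunner, J., The equifibered approach to $\infty$-properads, arXiv:2211.02576.

\bibitem[BSZ]{bsz}
Barkan, S., Steinebrunner, J., Zhang, A. Y., Open 2D TFTs admit initial open-closed extensions, arXiv:2509.02553.

\bibitem[BiZh]{bz}
Bianchi, A., Zhang, A. Y., Universal property of graph cobordisms, arXiv:2601.03766.

\bibitem[CaSc]{cs}
Calaque, D., Scheimbauer, C., A note on the $(\infty,n)$-category of cobordisms, Algebr. Geom. Topol. 19, 2019, 533--655.

\bibitem[Del]{del}
Deligne, P., Cat\'egories tannakiennes, in \emph{The Grothendieck Festschrift, Vol.~II}, Birkh\"auser, 1990, 111--195.

\bibitem[Gla]{gla}
Glasman, S., Day convolution for $\infty$-categories, Math. Res. Lett. 23, 2016, 1369--1385.

\bibitem[GrPa]{gp}
Grady, D., Pavlov, D., The geometric cobordism hypothesis, arXiv:2111.01095.

\bibitem[Har1]{har1}
Harpaz, Y., The cobordism hypothesis in dimension 1, arXiv:1210.0229.

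\bibitem[Har2]{har2}
Harpaz, Y., Quasi-unital $\infty$-categories, Algebr. Geom. Topol. 15, 2015, 2303--2381.

\bibitem[JoTi]{jt}
Joyal, A., Tierney, M., Quasi-categories vs Segal spaces, Contemp. Math. 431, 2007, 277--326.

\bibitem[LNP]{lnp}
Linskens, S., Nardin, D., Pol, L., Global homotopy theory via partially lax limits, Geom. Topol. 29, 2025, 1345--1440.

\bibitem[Lur1]{lur1}
Lurie, J., On the classification of topological field theories, in \emph{Current Developments in Mathematics 2008}, International Press, 2009, 129--280.

\bibitem[Lur2]{lur2}
Lurie, J., \emph{Higher Algebra}, version of September 2017.

\bibitem[Lur3]{lur3}
Lurie, J., \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[NiSc]{ns}
Nikolaus, T., Scholze, P., On topological cyclic homology, Acta Math. 221, 2018, 203--409.

\bibitem[Ste]{ste}
Steinebrunner, J., 2-dimensional TFTs via modular $\infty$-operads, lecture notes based in part on joint work with S. Barkan, arXiv:2506.22104.

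\end{thebibliography}
\end{document}
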